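\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Pr{{\mathbf P}}
\def\E{{\mathbf E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Fractional colorings and cuts of graphs\\ with large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every bound on independent sets, fractional colorings or cuts that a local algorithm gives for regular graphs of large girth holds, with no loss, for graphs of large odd girth. In particular, subcubic graphs of sufficiently large odd girth have fractional chromatic number at most $2.2457$; the previous bound was asymptotic to $8/3$. For maximum degree $d$ and large odd girth, the smallest possible proportion of edges in a maximum cut is $1/2+(P_*+o(1))/\sqrt d$, where $P_*$ is the Parisi constant. By a separate argument, we prove the conjecture of Gutin and Yeo on weighted cuts for subcubic graphs of odd girth at least seven.
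\end{abstract}

\section{Introduction}

The {\em girth} of a graph is the minimum length of its cycles, and the {\em odd girth} is the minimum length of its odd cycles. A graph is {\em subcubic} if its maximum degree is at most three. The {\em fractional chromatic number} $\chi_f(G)$ is the least $k$ for which some random independent set contains every vertex of $G$ with probability at least $1/k$. An $n$-vertex graph thus has an independent set of size at least $n/\chi_f(G)$.

The main result of this paper says that short even cycles never harm a local algorithm for independent sets. Any such algorithm of radius $r$ on the $d$-regular tree can be converted into one, with the same radius and the same density, that works on every graph of maximum degree at most $d$ and odd girth at least $2r+3$. Such a graph may be far from a tree: each of its edges may lie in many cycles of length four.

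We first recall what is known. For cubic graphs of large girth, Hatami and Zhu~\cite{HZ} obtained the bound $8/3$ on $\chi_f$. Kardo\v s, Kr\'al' and Volec~\cite{KKV} lowered it to $2.2978$. Further improvements came from Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{CGHV}, from Hoppen and Wormald~\cite{HW}, and from Cs\'oka~\cite{Csoka}, who reached $2.24554$. All these arguments need the neighborhoods of vertices to be trees.

Much less is known when short even cycles are allowed. Triangle-free subcubic graphs satisfy $\chi_f\le 14/5$ by a theorem of Dvo\v r\'ak, Sereni and Volec~\cite{DSV}. The case of large odd girth was raised in the last section of~\cite{KKV}, where the bound $8/(3-6/(g+1))$ is proved for odd girth $g$. As far as we know, its limit $8/3$ has not been improved. We replace it by $2.2457$. Every future improvement for large girth by a local algorithm will carry over as well.

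\subsection{Random cubic graphs}

Random cubic graphs have large girth with probability bounded away from zero, and their independence ratio is asymptotically almost surely at most $0.4508$~\cite{Harangi}. So there are cubic graphs of arbitrarily large girth with $\chi_f>2.218$. The optimal bound for large odd girth was therefore known to lie between $2.218$ and $8/3$. It now lies between $2.218$ and $2.2457$.

\subsection{Maximum cut}

Shearer~\cite{Shearer} proved that a triangle-free $d$-regular graph has a cut containing a fraction $1/2+c/\sqrt d$ of its edges; see~\cite{HRSS} for a better constant $c$. For random $d$-regular graphs, Dembo, Montanari and Sen~\cite{DMS} showed that the right constant as $d\to\infty$ is the Parisi constant $P_*\approx0.7632$. El Alaoui, Montanari and Sellke~\cite{EMS} attained $P_*$ on regular graphs of large girth, under an assumption on the Sherrington--Kirkpatrick model. That assumption was recently verified by Chen~\cite{Chen}; see also Lopatto~\cite{Lopatto}. We show that $P_*$ is also the optimal constant for large odd girth.

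Gutin and Yeo~\cite{GY} conjectured that every edge-weighted triangle-free subcubic graph has a cut carrying $4/5$ of the weight. Hausmann~\cite{Hausmann} recently proved this for odd girth at least nine. In Section~\ref{sect-concl}, we prove it for odd girth at least seven.

\section{Structure of the proof}

Let $T_d$ be the infinite $d$-regular tree, and give its vertices independent uniform labels from $(0,1)$. A {\em local rule of radius $r$} is a Borel function $f$ that assigns $0$ or $1$ to each labeling of the rooted ball of radius $r$ in $T_d$ and is invariant under the automorphisms of this rooted ball. Let $X_x$ be the value of $f$ on the ball around $x$. For an edge $xy$, put
$$a(f)=\Pr[X_x=1]\qquad\mbox{and}\qquad b(f)=\Pr[X_x=X_y=1].$$
These numbers do not depend on the edge. The rule produces an independent set almost surely if and only if $b(f)=0$. It cuts each edge with probability $2a(f)-2b(f)$.

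\begin{theorem}\label{thm-main}
Let $f$ be a local rule of radius $r$ on $T_d$, and let $G$ be a finite graph of maximum degree at most $d$. There is a random set $Y\subseteq V(G)$ such that
\begin{enumerate}
\item[(i)] $\Pr[v\in Y]=a(f)$ for every vertex $v$,
\item[(ii)] $\Pr[u\in Y\mbox{ and }v\in Y]\le b(f)$ for every edge $uv$ that lies in no odd cycle of length at most $2r+1$, and
\item[(iii)] the events $u\in Y$ and $v\in Y$ are independent if $\dist(u,v)>2r$.
\end{enumerate}
\end{theorem}

The set $Y$ is constructed in Section~\ref{sect-proc}, and Theorem~\ref{thm-main} is proved in Section~\ref{sect-analysis}.

The idea is as follows. When the neighborhood of a vertex is unfolded to a tree, a vertex $w$ of $G$ may get many copies, and the rule expects independent labels on them. We replace all these labels by one random number, in such a way that the output becomes monotone in that number. The direction of monotonicity alternates with the distance from $w$. This operation is the classical monotone rearrangement~\cite{HLP}, in the spirit of Ehrhard symmetrization~\cite{Ehrhard}. Ruozzi~\cite{Ruozzi} used a related sorting along the fibers of a cover to compare partition functions.

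The following consequences are derived in Section~\ref{sect-odd}. The proof of the first is self-contained. The other three use the local rules from~\cite{Csoka} and~\cite{EMS}.

\begin{corollary}\label{cor-explicit}
Let $g\ge5$ be odd, and let $\rho_g=\frac14+\frac1{\sqrt2}\cos\frac{2\pi}{g-1}$. Every subcubic graph $G$ of odd girth at least $g$ satisfies
$$\frac1{\chi_f(G)}\ge\frac18+\frac3{4\pi}\arcsin\rho_g,$$
and has a random cut containing each edge with probability at least $1-\frac1\pi\arccos\rho_g$.
\end{corollary}

For example, $\chi_f<2.6$ for odd girth at least $15$, and $\chi_f<2.5$ for odd girth at least $19$. The bound for cuts exceeds $0.9064$ when $g$ is large.

\begin{corollary}\label{cor-frac}
If the odd girth of $G$ is sufficiently large, then $\chi_f(G)\le2.2457$ when $G$ is subcubic, and $\chi_f(G)\le2.4753$ when $G$ has maximum degree four.
\end{corollary}

\begin{corollary}\label{cor-cut}
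Let $c(d,g)$ be the infimum of the proportion of edges in a maximum cut, over all graphs with at least one edge, maximum degree at most $d$ and odd girth at least $g$. As $d\to\infty$,
$$\lim_{g\to\infty}c(d,g)=\frac12+\frac{P_*+o(1)}{\sqrt d}.$$
The lower bound is attained by a random cut that contains every single edge with at least this probability.
\end{corollary}

\begin{corollary}\label{cor-hole}
Every bipartite subcubic graph with $n$ vertices in each part has an independent set with at least $0.4453n-o(n)$ vertices in each part.
\end{corollary}

The constant previously available in the last statement was $0.34116$; see~\cite{ASSW} and the use made of it in~\cite{CFNS}.

\section{Description of the randomized procedure}\label{sect-proc}

Attach infinite trees to the vertices of $G$ of degree less than $d$ so that the resulting graph $G^+$ is $d$-regular. This creates no cycles and does not change the distances between vertices of $G$. Each vertex $w$ of $G^+$ receives two uniform numbers from $(0,1)$, a {\em priority} and a {\em seed} $U_w$. All these numbers are independent.

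Fix a vertex $v$ of $G$. The non-backtracking walks of length at most $r$ that start at $v$ in $G^+$ form a rooted tree, which is isomorphic to the ball of radius $r$ in $T_d$. Associate a variable $z_s\in(0,1)$ with each such walk $s$. Applying $f$ to these variables gives a $\{0,1\}$-valued function $F$. As $f$ is invariant, $F$ does not depend on the choice of the isomorphism.

Group the variables by the last vertex of the walk. The group of a vertex $w$ is non-empty exactly when $\dist(v,w)\le r$. For each such $w$, define
$$U_{v,w}=\begin{cases}U_w&\mbox{if $\dist(v,w)$ is even,}\\ 1-U_w&\mbox{if $\dist(v,w)$ is odd.}\end{cases}$$

The groups are now eliminated one at a time, in the increasing order of priorities. To eliminate the group of $w$, integrate the current function over the variables of this group. This gives a function $p$ of the remaining variables, with values in $[0,1]$. The new current function is
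$$\mathbf 1\bigl[U_{v,w}<p\bigr].$$
After the last step no variable is left, so the current function is a number $Y_v\in\{0,1\}$. We set $Y=\{v\in V(G):Y_v=1\}$.

The value $Y_v$ is determined by the ball of radius $r$ around $v$ in $G^+$ and by the priorities and seeds in it. So the procedure is itself a local algorithm of radius $r$, in which each vertex of $G$ simulates the trees attached to it.

\section{Analysis of the procedure}\label{sect-analysis}

The hypothesis on odd cycles is used only through the next lemma.

\begin{lemma}\label{lem-parity}
Let $uv$ be an edge of $G$ that lies in no odd cycle of length at most $2r+1$. If a vertex $w$ of $G^+$ is within distance $r$ of both $u$ and $v$, then $U_{u,w}=1-U_{v,w}$.
\end{lemma}

\begin{proof}
The distances from $w$ to $u$ and to $v$ differ by at most one, so it is enough to show that they are different. Suppose that they are equal. Take shortest paths from $w$ to $u$ and to $v$, and let $w'$ be their common vertex farthest from $w$. Then $w'$ has the same distance $k$ from $u$ and from $v$, and $1\le k\le r$. The two paths from $w'$ and the edge $uv$ form a cycle of length $2k+1$, a contradiction.
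\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Statement (iii) holds because $Y_u$ and $Y_v$ depend on disjoint sets of random numbers. For (i) and (ii), we condition on the priorities, and we regard the variables $z_s$ as independent uniform random variables that are independent of the seeds.

Consider the step that eliminates the group of $w$, and condition on the seeds used earlier and on the variables of the later groups. The old function equals one with conditional probability $p$. So does the new function, since $U_{v,w}$ is uniform and has not been used before. Hence no step changes the expectation of the current function. This expectation is initially $a(f)$, which proves (i).

Now let $uv$ be an edge as in (ii). We run the procedures for $u$ and $v$ on one probability space. Let $xy$ be an edge of $T_d$, and let $\pi$ be a covering map from $T_d$ to the component of $G^+$ containing $uv$, with $\pi(x)=u$ and $\pi(y)=v$. The map $\pi$ is a bijection from the paths starting at $x$ to the non-backtracking walks starting at $u$, and likewise for $y$ and $v$. Take each variable of the two procedures to be the label of the corresponding vertex of $T_d$. The initial functions are then $F_0=X_x$ and $H_0=X_y$, so
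$$\E[F_0H_0]=b(f).$$
This identification has no effect on $Y_u$ and $Y_v$, because all the variables are eventually integrated out.

List the vertices of $G^+$ within distance $r$ of $u$ or $v$ as $w_1,\dots,w_N$, in the increasing order of priorities. Let $Z_i$ be the collection of labels of the vertices of $\pi^{-1}(w_i)$ that are within distance $r$ of $x$ or $y$. The collections $Z_1,\dots,Z_N$ are independent. Let $F_i$ and $H_i$ be the current functions for $u$ and $v$ after $w_1,\dots,w_i$ have been handled. Here $F_i=F_{i-1}$ if $\dist(u,w_i)>r$, and $H_i=H_{i-1}$ if $\dist(v,w_i)>r$. Both $F_i$ and $H_i$ are functions of
$$U_{w_1},\dots,U_{w_i},\;Z_{i+1},\dots,Z_N.$$

We claim that $\E[F_iH_i]\le\E[F_{i-1}H_{i-1}]$. Condition on $U_{w_1},\dots,U_{w_{i-1}}$ and $Z_{i+1},\dots,Z_N$. Then $F_{i-1}$ and $H_{i-1}$ are indicators of two events determined by $Z_i$. Let $p$ and $q$ be their conditional probabilities. The indicators $F_i$ and $H_i$ have the same conditional expectations $p$ and $q$.

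If $\dist(u,w_i)>r$, then $F_{i-1}=F_i$ does not depend on $Z_i$, so it is constant under our conditioning. The conditional expectation of the product is $pq$ both before and after the step. The case $\dist(v,w_i)>r$ is symmetric.

Otherwise, Lemma~\ref{lem-parity} shows that
$$F_i=\mathbf 1[U<p]\qquad\mbox{and}\qquad H_i=\mathbf 1[1-U<q],$$
where $U=U_{u,w_i}$ is uniform. The conditional expectation of $F_iH_i$ is therefore $\max\{0,p+q-1\}$. Any two events of probabilities $p$ and $q$ intersect with at least this probability, and the claim follows.

Since $F_N=Y_u$ and $H_N=Y_v$, we conclude that $\E[Y_uY_v]\le b(f)$.
\end{proof}

\section{Graphs with large odd girth}\label{sect-odd}

If $G$ has odd girth at least $2r+3$, then part (ii) of Theorem~\ref{thm-main} applies to every edge. This has two consequences.
\begin{enumerate}
\item[(a)] If $b(f)=0$, then $Y$ is almost surely independent, and so $1/\chi_f(G)\ge a(f)$.
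\item[(b)] Each edge has exactly one end in $Y$ with probability at least $2a(f)-2b(f)$, which is the probability that $f$ cuts an edge of the tree.
\end{enumerate}
It remains to supply the rules.

\subsection{An explicit rule for the cubic tree}

The following rules are truncations of the Gaussian wave function. It was used for independent sets in~\cite{CGHV} and for cuts by Lyons~\cite{Lyons}.

\begin{proof}[Proof of Corollary~\ref{cor-explicit}]
Let $r=(g-3)/2$ and $\theta=\pi/(r+1)=2\pi/(g-1)$. Put $c_j=\sin((j+1)\theta)$ for $-1\le j\le r$, and let $S=\sum_{j=0}^{r-1}c_j^2$. We have $c_{-1}=c_r=0$, and $c_{j-1}+c_{j+1}=2c_j\cos\theta$ for $0\le j<r$. Hence
$$\sum_{j=0}^{r-1}c_jc_{j+1}=S\cos\theta.$$

Transform the labels of $T_3$ into independent standard normal variables $\xi_w$. For an edge $xy$, let $T_{x,y}$ be the component of $T_3-xy$ that contains $x$, and define
$$A_{x,y}=\sum_{j=0}^{r-1}(-1)^j\,2^{-j/2}c_j\sum_{\substack{w\in T_{x,y}\\ \dist(x,w)=j}}\xi_w,\qquad W_{x,y}=A_{x,y}-A_{y,x}.$$
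The inner sum has $2^j$ terms, so $W_{x,y}$ has variance $2S$. Moreover, $W_{y,x}=-W_{x,y}$, and $W_{x,y}$ depends only on the labels within distance $r$ of $x$.

Let $y$ and $z$ be two neighbors of $x$. We compute the covariance of $W_{x,y}$ and $W_{x,z}$. The vertex $x$ contributes $c_0^2$. The third branch at $x$ contributes $\frac12\sum_{j\ge1}c_j^2$. Each of $T_{y,x}$ and $T_{z,x}$ contributes $\frac1{\sqrt2}\sum_jc_jc_{j+1}$. Thus the correlation $\rho$ of the two variables satisfies
$$\rho\ge\frac{S/2+\sqrt2\,S\cos\theta}{2S}=\rho_g.$$
By the orthant formula for three normal variables, the three variables $W_{x,y}$ at $x$ are all positive with probability $\frac18+\frac3{4\pi}\arcsin\rho$.

For the first statement, set $X_x=1$ if these three variables are all positive. Since $W_{y,x}=-W_{x,y}$, this rule produces an independent set, and (a) applies.

For the second statement, set $X_x=1$ if at least two of them are positive. The three signs at $x$ are not all equal with probability $\frac3{2\pi}\arccos\rho$. So a given one disagrees with the majority with probability $\frac1{2\pi}\arccos\rho$. If $X_x=X_y$, then $W_{x,y}$ disagrees with the majority at $x$, or $W_{y,x}$ disagrees with the majority at $y$. Hence $\Pr[X_x=X_y]\le\frac1\pi\arccos\rho$, and (b) applies.
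\end{proof}

\subsection{Rules from the literature}

Cs\'oka~\cite{Csoka} gave local algorithms that produce independent sets of density $0.44533$ in the $3$-regular case and $0.40407$ in the $4$-regular case. These values come from a numerical evaluation in that paper. In our terms, there are local rules $f_3$ on $T_3$ and $f_4$ on $T_4$ with
$$b(f_3)=b(f_4)=0,\qquad a(f_3)\ge0.4453,\qquad a(f_4)\ge0.404.$$

\begin{proof}[Proof of Corollaries~\ref{cor-frac} and~\ref{cor-hole}]
Corollary~\ref{cor-frac} is (a) applied to $f_3$ and $f_4$. For Corollary~\ref{cor-hole}, apply Theorem~\ref{thm-main} to $f_3$. The set $Y$ is independent, and its intersection with each part has expected size at least $0.4453n$. By (iii), both sizes have variance $O(n)$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cut}]
The main theorem of~\cite{EMS} assumes that the minimizer of the zero-temperature Parisi functional of the Sherrington--Kirkpatrick model is strictly increasing. This is proved in~\cite{Chen}. The theorem then gives the following. For every $\eta>0$ and every sufficiently large $d$, there is a local rule which, on $d$-regular graphs of large girth with $n\to\infty$ vertices, cuts at least
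$$\frac{nd}4+\frac{n(P_*-\eta)\sqrt{d-1}}2$$
edges with probability tending to one. Taking expectations, this rule cuts an edge of $T_d$ with probability at least $\frac12+(P_*-\eta)\sqrt{d-1}/d$. The lower bound now follows from (b).

For the upper bound, by~\cite{DMS}, a maximum cut of a random $d$-regular graph asymptotically almost surely contains a fraction $\frac12+(P_*+o_d(1))/\sqrt d$ of the edges. For every fixed $g$, this graph has girth at least $g$ with probability bounded away from zero.
\end{proof}

\section{Conclusion}\label{sect-concl}

The procedure of Section~\ref{sect-proc} is local and keeps the radius. Hence the best density of an independent set that an algorithm of radius $r$ can guarantee on all graphs of maximum degree at most $d$ and odd girth at least $2r+3$ is exactly the best density on $T_d$. A few short odd cycles can also be tolerated. Suppose that $b(f)=0$ and that $m_r$ edges of an $n$-vertex graph lie in odd cycles of length at most $2r+1$. Deleting one end of each edge inside $Y$ leaves an independent set of expected size at least $a(f)(n-m_r)$.

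Our results do not improve the constants for large girth itself. They also leave Ne\v set\v ril's Pentagon Conjecture~\cite{Nesetril} open, since the rearrangement uses that the output has two values.

For very small odd girth, a different argument gives more than Corollary~\ref{cor-explicit}. The next theorem proves the conjecture of Gutin and Yeo for graphs without $5$-cycles. We have not been able to remove that assumption.

\begin{theorem}
Every subcubic graph $G$ of odd girth at least seven has a random cut that contains each edge with probability at least $4/5$.
\end{theorem}

\begin{proof}
Let $(A,B)$ be a maximum cut, and let $M$ be the set of edges not in it. Then $M$ is a matching. Call an edge of the cut a {\em link} if both its ends lie in $V(M)$. No vertex is incident with two links: otherwise, moving the three vertices of these links to the opposite sides would enlarge the cut. Consider the multigraph whose vertices are the edges of $M$ and whose edges are the links. It is bipartite and has maximum degree at most two, so we can fix a proper $2$-coloring of its edges.

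We construct a random map $\sigma:V(G)\to\{-1,1\}$ such that
\begin{equation}\label{eq-sigma}
\sigma(u)=-\sigma(v)\ \mbox{ for }uv\in M,\qquad \E[\sigma(u)\sigma(v)]\ge\tfrac12\ \mbox{ for }uv\in E(G)\setminus M.
\end{equation}

Let $B'=B\cap V(M)$. Each edge of $M$ inside $B$ gets an independent uniform sign at one end and the opposite sign at the other end. A vertex of $A$ with three neighbors in $B'$ takes the majority of their signs. These three signs are independent because $G$ has no triangle, so (\ref{eq-sigma}) holds for the three edges.

Next, we {\em select} some of the other edges between $A$ and $B'$, independently of the signs. We select all links of one randomly chosen color. Each vertex of $A\setminus V(M)$ with one or two edges to $B'$ selects at most one of them, each with probability $1/2$. At most one selected edge is incident with each component of $G[A]$. If $xy$ is selected and $x\in A$, set $\sigma(x)=\sigma(y)$, and give the opposite sign to the neighbor of $x$ in $M$, if there is one. Each component of $G[A]$ that still has no signs gets a new independent uniform sign, with opposite values at its two vertices if it has two.

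If an edge $xy$ considered in the previous paragraph is not selected, then $\sigma(x)$ and $\sigma(y)$ are independent or equal, given the selection. Indeed, opposite signs could only be forced by a triangle. So (\ref{eq-sigma}) holds for all edges incident with $B'$.

Finally, let $t\in B\setminus B'$, and condition on the selection. We claim that the signs of any two neighbors $u$ and $v$ of $t$ are identical or independent. They lie in different components of $G[A]$, so otherwise they are opposite copies of the sign of one edge $e\in M$ inside $B$. Following the two selected edges, we obtain a closed walk through $t$ with four edges of the cut and with one or three edges of $M$. The first case contradicts the assumption on odd girth. In the second case, both selected edges are links incident with $e$, which is impossible because they have different colors. This proves the claim.

If the neighbors of $t$ carry three independent signs, let $\sigma(t)$ be their majority. Otherwise they carry at most two distinct independent signs, and $t$ copies one of them chosen uniformly. (An isolated vertex gets any sign.) In both cases, (\ref{eq-sigma}) holds for the edges at $t$.

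Consider the cut given by $\sigma$ on $A$ and by $-\sigma$ on $B$. By (\ref{eq-sigma}), it contains every edge of $M$, and it contains each other edge with probability at least $3/4$. Choose this cut with probability $4/5$ and the cut $(A,B)$ with probability $1/5$. An edge of $M$ is then cut with probability $4/5$, and any other edge with probability at least $\frac45\cdot\frac34+\frac15=\frac45$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASSW} M.~Axenovich, J.-S.~Sereni, R.~Snyder, L.~Weber: Bipartite independence number in graphs with bounded maximum degree, SIAM J. Discrete Math. 35 (2021).
\bibitem{Chen} H.-B.~Chen: FRSB in the SK spin glass: convergence to full-interval support at zero temperature, arXiv:2607.18032.
\bibitem{Csoka} E.~Cs\'oka: Independent sets and cuts in large-girth regular graphs, arXiv:1602.02747.
\bibitem{CFNS} E.~Cs\'oka, P.~T.~Fekete, Z.~L.~Nagy, L.~Szemer\'edi: Bisection width, max-cut and internal partitions of 5-regular graphs, arXiv:2509.08531.
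\bibitem{CGHV} E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi, B.~Vir\'ag: Invariant Gaussian processes and independent sets on regular graphs of large girth, Random Structures Algorithms 47 (2015).
\bibitem{DMS} A.~Dembo, A.~Montanari, S.~Sen: Extremal cuts of sparse random graphs, Ann. Probab. 45 (2017).
\bibitem{DSV} Z.~Dvo\v r\'ak, J.-S.~Sereni, J.~Volec: Subcubic triangle-free graphs have fractional chromatic number at most 14/5, J. London Math. Soc. 89 (2014).
\bibitem{Ehrhard} A.~Ehrhard: Sym\'etrisation dans l'espace de Gauss, Math. Scand. 53 (1983).
\bibitem{EMS} A.~El Alaoui, A.~Montanari, M.~Sellke: Local algorithms for maximum cut and minimum bisection on locally treelike regular graphs of large degree, arXiv:2111.06813.
\bibitem{GY} G.~Gutin, A.~Yeo: Lower bounds for maximum weighted cut, SIAM J. Discrete Math. 37 (2023).
\bibitem{Harangi} V.~Harangi: Improved replica bounds for the independence ratio of random regular graphs, J. Stat. Phys. 190 (2023).
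\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, G.~P\'olya: Inequalities, Cambridge University Press, 1934.
\bibitem{HZ} H.~Hatami, X.~Zhu: The fractional chromatic number of graphs of maximum degree at most three, SIAM J. Discrete Math. 23 (2009).
\bibitem{Hausmann} W.~Hausmann: Weighted Max Cut in subcubic graphs, arXiv:2611.05178.
\bibitem{HRSS} J.~Hirvonen, J.~Rybicki, S.~Schmid, J.~Suomela: Large cuts with local algorithms on triangle-free graphs, Electron. J. Combin. 24 (2017).
\bibitem{HW} C.~Hoppen, N.~Wormald: Local algorithms, regular graphs of large girth, and random regular graphs, Combinatorica 38 (2018).
\bibitem{KKV} F.~Kardo\v s, D.~Kr\'al', J.~Volec: Fractional colorings of cubic graphs with large girth, SIAM J. Discrete Math. 25 (2011).
\bibitem{Lopatto} P.~Lopatto: Full replica symmetry breaking in the Sherrington--Kirkpatrick model, arXiv:2607.11756.
\bibitem{Lyons} R.~Lyons: Factors of IID on trees, Combin. Probab. Comput. 26 (2017).
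\bibitem{Nesetril} J.~Ne\v set\v ril: Aspects of structural combinatorics (graph homomorphisms and their use), Taiwanese J. Math. 3 (1999).
\bibitem{Ruozzi} N.~Ruozzi: The Bethe partition function of log-supermodular graphical models, Advances in Neural Information Processing Systems 25 (2012).
\bibitem{Shearer} J.~B.~Shearer: A note on bipartite subgraphs of triangle-free graphs, Random Structures Algorithms 3 (1992).
\end{thebibliography}

\end{document}
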